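\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hB}{\hat{\mathcal{B}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\btau}{\overline{\tau}}
\newcommand{\bsig}{\overline{\sigma}}
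\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{\boldmath Generalised Orbifolds, Half-Braidings and $G$-equivariantisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $G$-crossed ribbon category $\hB$ determines an orbifold datum $\A$ in its neutral component $\B$. Heinrich, Plavnik, Runkel and Watkins, and independently Carqueville and Haake, proved that the category of line defects $\B_\A$ is ribbon equivalent to the equivariantisation $\hB^G$. We give a simpler proof, again without assuming semisimplicity or a ground field. It identifies the objects of both categories with half-braidings on $\hB$ that extend the given braiding with $\B$.
\end{abstract}

\tableofcontents

\section{Introduction}

Gauging a finite symmetry of a three-dimensional topological field theory has two algebraic descriptions. One is the equivariantisation of a $G$-crossed ribbon category. The other is the generalised orbifold construction, in which space is filled with a network of defects. The two are known to give the same ribbon category, and the purpose of this paper is to give a short constructive proof of this fact.

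\medskip

We first describe the two sides. A $G$-crossed ribbon category $\hB=\bigoplus_{g\in G}\B_g$ carries an action of the finite group $G$, as well as a braiding and a twist that are modified by this action. Its neutral component $\B=\B_e$ is a ribbon category, and so is the category $\hB^G$ of equivariant objects, see Section~\ref{sec:crossed}.

An orbifold datum $\A$ in a ribbon category $\C$ consists of an algebra $A$, an $A$-$(A\otimes A)$-bimodule $T$, an associator $\alpha$ for $T$, and some further morphisms \cite{CRS}. A line defect is an $A$-$A$-bimodule together with maps that let it cross $T$, subject to seven identities (T1)--(T7). Line defects form a ribbon category $\C_\A$ \cite{MR}, see Section~\ref{sec:orb}. Given $\hB$, there is an orbifold datum $\A$ in $\B$, which we recall in Section~\ref{sec:datum}. The result we prove is \cite[Thm.\,5.1]{HPRW}:

\medskip\noindent
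\textbf{Theorem} (Theorem~\ref{thm:main})\textbf{.}
\textit{Assume that $|G|$ is invertible in $\End(\one)$ and that every $\B_g$ has an object whose dimension is an invertible square. Then there is an explicit ribbon equivalence $E\colon\hB^G\to\B_\A$.}

\medskip

The idea is to regard bimodules as functors. Left $A$-modules form the category $\hB$. Under this identification $T$ is the tensor product of $\hB$, and $\alpha$ is, up to scale, the identity. A line defect therefore becomes an endofunctor $F$ of $\hB$ with coherent isomorphisms
\[
F(X)\otimes Y\;\cong\;F(X\otimes Y)\;\cong\;X\otimes F(Y).
\]
Setting $X=\one$ shows that $F=U\otimes-$ for $U=F(\one)$, and setting $Y=\one$ gives a half-braiding on $U$. Dividing this half-braiding by the crossed braiding leaves an equivariant structure on $U$. Each of these steps is reversible.

\medskip

The theorem was conjectured in \cite[Rem.\,5.5]{CRS} and \cite[Sec.\,1.1]{MR}. It was proved in \cite{HPRW} and, for fusion categories, in \cite{CH}, using the same functor. This is also our functor $E$; only the argument is new. The proof in \cite{HPRW} strictifies the $G$-action, verifies the defect identities, the monoidal structure, the braiding and the twist by string diagram computations, and then builds an equivariant object from a line defect by a separate argument. Here one short argument shows both that $E$ satisfies (T1)--(T5) and that it is an equivalence. The identities (T6), (T7) and the twist come from a single comparison of duals, and the braiding comes from the hexagon identity. The $G$-action appears in just one lemma and need not be strict.

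\medskip

Finally, the ideas we use have precedents. That $\C_\A$ should be an enriched Drinfeld centre in the sense of \cite{KZ} was proposed in \cite[Rem.\,1.3]{MR} and shown for modular fusion categories in \cite{Mu}. The introduction of \cite{HPRW} sketches how \cite{Mu} and \cite[Thm.\,2]{CGPW} would give the theorem in that setting, without an explicit functor. The description of the centre by bimodule endofunctors is classical \cite[Sec.\,7.13]{EGNO}. For orbifold data coming from spherical fusion categories, the centre appears in \cite[Sec.\,4.2]{MR} and bimodule functors appear in \cite[Sec.\,5]{CM}. The link between half-braidings and equivariant structures goes back to \cite{GNN}; see also \cite{DN,JMPP}. We do not invoke any of these results. From the literature we take only what is needed to state the theorem, namely that $\A$ is an orbifold datum and that $\hB^G$ and $\B_\A$ are ribbon categories.

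\subsection*{Conventions}

The categories $\hB$ and $\C$ are additive and idempotent-complete. We treat monoidal and pivotal structures as strict. We mostly omit $\otimes$ next to an object, so that $Xf$ means $\id_X\otimes f$, and we often omit identity factors altogether. The duality morphisms are
\[
\ev_X\colon X^*X\to\one,\qquad \coev_X\colon\one\to XX^*,\qquad
\tev_X\colon XX^*\to\one,\qquad \tcoev_X\colon\one\to X^*X .
\]
In $c_{X,Y}$ and in its inverse we say that $X$ passes over $Y$. The letter $V$ always denotes an object of the neutral component $\B$.

\section{\texorpdfstring{\boldmath $G$}{G}-crossed ribbon categories and equivariant objects}\label{sec:crossed}

We use the conventions of \cite[Sec.\,2]{HPRW}, where the complete list of axioms can be found; see also \cite[Ch.\,VI]{Tu} and \cite[Sec.\,3]{GLM}.

A \emph{$G$-crossed ribbon category} is a $G$-graded rigid monoidal category $\hB=\bigoplus_g\B_g$ with a right $G$-action, a crossed braiding and a crossed twist. The action consists of monoidal autoequivalences $\varphi(h)$ sending $\B_g$ to $\B_{h^{-1}gh}$, with tensorators $\mu_h$ and compositors $\gamma_{k,h}\colon\varphi(k)\varphi(h)\to\varphi(hk)$. It is normalised so that $\varphi(e)$, $\mu_e$, $\gamma_{e,h}$ and $\gamma_{h,e}$ are identities. The crossed braiding consists of natural isomorphisms $c_{X,Y}\colon XY\to Y\,\varphi(h)(X)$ for $Y\in\B_h$. For $Z\in\B_k$ they satisfy
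\begin{align}
(Y\mu_h)\circ c_{XX',Y}&=\big(c_{X,Y}\,\varphi(h)(X')\big)\circ(X\,c_{X',Y}),\label{eq:hex1}\\
c_{X,YZ}&=(YZ\,\gamma_{k,h})\circ(Y\,c_{\varphi(h)(X),Z})\circ(c_{X,Y}\,Z).\label{eq:hex2}
\end{align}
In particular, $c_{X,V}\colon XV\to VX$ obeys the ordinary hexagon identities. Naturality of $c_{X,\one}=\id$ shows that scalars, i.e.\ elements of $\End(\one)$, can be moved freely through tensor products. The crossed twist makes $\hB$ pivotal in the usual way.

\begin{definition}
An object of the \emph{equivariantisation} $\hB^G$ is an object $U\in\hB$ with isomorphisms $\eta_h\colon\varphi(h)(U)\to U$ such that
\begin{equation}\label{eq:cocycle}
\eta_k\circ\varphi(k)(\eta_h)=\eta_{hk}\circ\gamma_{k,h}.
\end{equation}
A morphism is a map $f\colon U\to U'$ with $f\circ\eta_h=\eta'_h\circ\varphi(h)(f)$ for all $h$.
\end{definition}

This is a ribbon category \cite[Sec.\,3.4]{GLM}. The tensor product is $UU'$ with the maps $(\eta_h\otimes\eta'_h)\circ\mu_h$, and the braiding is $\bigoplus_h(U'_h\,\eta_h)\circ c_{U,U'_h}$. The dual of $(U,\eta)$ has underlying object $U^*$, and its four duality morphisms are those of $\hB$.

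In any ribbon category the twist is $(\ev_X X)\circ(X^*c_{X,X})\circ(\tcoev_X X)$. A braided functor that is \emph{pivotal}, i.e.\ compatible with all four duality morphisms, is therefore a ribbon functor.

\section{Orbifold data and their line defects}\label{sec:orb}

The definitions in this section are given by string diagrams in \cite[Sec.\,2\,\&\,3]{MR} and \cite[Sec.\,3]{HPRW}. We restate them as formulas.

Let $A$ be a $\Delta$-separable symmetric Frobenius algebra in a ribbon category $\C$, with unit $u$ and counit $\varepsilon$. The relative tensor product $M\otimes_AN$ is the image of the idempotent on $MN$ in which the two legs of $\Delta\circ u$ act on $M$ and $N$. We write $\pi$ and $\iota$ for the projection and the embedding. If $M$ is an $A$-$A$-bimodule, so is $M^*$, and its duality morphisms in the category of bimodules are the bimodule maps determined by
\begin{equation}\label{eq:dualA}
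\varepsilon\circ\ev^A_M=\ev_M\circ\iota,\qquad \coev^A_M\circ u=\pi\circ\coev_M ,
\end{equation}
and by the same equations with tildes.

The algebra $A^{\otimes n}$ and its modules are formed by the rule that whatever belongs to a higher index passes over whatever belongs to a lower one. For an $A$-$A^{\otimes n}$-bimodule, $\otimes_0$ is the tensor product over the left action and $\otimes_j$ that over the $j$-th right action. We suppress the canonical isomorphisms between iterated products, such as $(T\otimes_2M)\otimes_1N\cong(T\otimes_1N)\otimes_2M$.

\begin{definition}[{\cite[Def.\,3.4]{CRS}, \cite[Def.\,2.2]{MR}}]
An \emph{orbifold datum} $\A=(A,T,\alpha,\overline\alpha,\psi,\phi)$ consists of $A$ as above, an $A$-$A^{\otimes2}$-bimodule $T$, bimodule maps $\alpha\colon T\otimes_2T\to T\otimes_1T$ and $\overline\alpha\colon T\otimes_1T\to T\otimes_2T$, a bimodule automorphism $\psi$ of $A$, and an invertible scalar $\phi$. These satisfy eight identities, which we will not need.
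\end{definition}

Acting with the central element $\psi\circ u$ gives automorphisms $\psi_l,\psi_r$ of any $A$-$A$-bimodule $M$ (left and right action) and $\psi_0,\psi_1,\psi_2$ of $T$. We write their composites as products. They commute with bimodule maps and slide across relative tensor products: $\psi_r=\psi_0$ on $M\otimes_0T$, and $\psi_l=\psi_i$ on $T\otimes_iM$.

Bending the two $M$-legs of a bimodule map $f\colon T\otimes_iM\to M\otimes_0T$ or $\tilde f\colon M\otimes_0T\to T\otimes_iM$ gives its \emph{mate},
\begin{equation}\label{eq:mates}
\begin{aligned}
f^\vee&=(\ev^A_M\otimes\id)\circ(\id\otimes f\otimes\id)\circ(\id\otimes\coev^A_M)\colon M^*\otimes_0T\to T\otimes_iM^*,\\
\tilde f^\vee&=(\id\otimes\tev^A_M)\circ(\id\otimes\tilde f\otimes\id)\circ(\tcoev^A_M\otimes\id)\colon T\otimes_iM^*\to M^*\otimes_0T.
\end{aligned}
\end{equation}
In an expression with two copies of $T$, a prime indicates that a map involves the second copy.

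\begin{definition}[{\cite[Def.\,3.1]{MR}}]\label{def:lines}
An object of the \emph{category of line defects} $\C_\A$ is an $A$-$A$-bimodule $M$ with bimodule maps $\tau_i\colon M\otimes_0T\to T\otimes_iM$ and $\btau_i\colon T\otimes_iM\to M\otimes_0T$ for $i=1,2$, called \emph{crossings}. On $M\otimes_0(T\otimes_2T)$ they must satisfy
\begin{align}
\tau_1'\circ\tau_1\circ(\psi_0')^2\circ\alpha&=\alpha\circ\tau_1,\tag{T1}\\
\tau_2'\circ\tau_1\circ(\psi_0')^2\circ\alpha&=\alpha\circ(\psi_0')^2\circ\tau_1'\circ\tau_2,\tag{T2}\\
\tau_2\circ\alpha&=\alpha\circ(\psi_0')^2\circ\tau_2'\circ\tau_2.\tag{T3}
\end{align}
They must also satisfy
\begin{equation}
\btau_i\circ\psi_i^2\circ\tau_i=\psi_0^{-2},\qquad \tau_i\circ\psi_0^2\circ\btau_i=\psi_i^{-2}.\tag{T4, T5}
\end{equation}
The last two identities, (T6) and (T7), say after bending legs that (T4) and (T5) also hold for
\[
\tau_i^{M^*}:=\btau_i^{\,\vee},\qquad \btau_i^{M^*}:=\tau_i^\vee .
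\]
Morphisms are bimodule maps that commute with $\tau_1$ and $\tau_2$.
\end{definition}

The category $\C_\A$ is ribbon, see \cite[Sec.\,3.2]{MR} and \cite[Sec.\,4.2]{CMRSS}, with the following structure.
\begin{itemize}
\item \emph{Tensor product.} This is $M\otimes_AN$ with $\tau_i^{M\otimes N}=\tau_i^M\circ\psi_0\psi_i\circ\tau_i^N$. The unit is $A$ with $\tau_i^A=(\psi_0\psi_i)^{-1}$. Associators and unitors are those of bimodules.
\item \emph{Duals.} The dual of $M$ is $M^*$ with the crossings above. With $\kappa=\psi_l\psi_r^{-1}\in\End(M)$, the duality morphisms are
\begin{equation}\label{eq:dualAA}
\begin{aligned}
\ev^\A_M&=\ev^A_M\circ(\id\otimes\kappa),&\qquad \coev^\A_M&=(\kappa^{-1}\otimes\id)\circ\coev^A_M,\\
\tev^\A_M&=\tev^A_M\circ(\kappa^{-1}\otimes\id),& \tcoev^\A_M&=(\id\otimes\kappa)\circ\tcoev^A_M.
\end{aligned}
\end{equation}
\item \emph{Braiding.} For $f\colon P\otimes_0T\to Q\otimes_0T$ let $\tr_T(f)\colon P\to Q$ be the right partial trace of $\iota\circ f\circ\pi$ in $\C$. With $\omega=\psi_l\psi_r$,
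\begin{equation}\label{eq:braid}
c^\A_{M,N}=\phi\cdot\tr_T\big(\btau_2^M\circ\psi_0\circ\btau_1^N\circ\omega_M^2\,\omega_N^2\circ\tau_2^M\circ\psi_0\circ\tau_1^N\big).
\end{equation}
\item \emph{Twist.} This is the one determined by the braiding and the duals.
\end{itemize}

\section{The orbifold datum of a \texorpdfstring{\boldmath $G$}{G}-crossed ribbon category}\label{sec:datum}

Let $\hB$ be a $G$-crossed ribbon category in which $|G|$ is invertible. Suppose we are given objects $m_g\in\B_g$ whose dimensions $d_g=\tev_{m_g}\circ\coev_{m_g}$ have invertible square roots $d_g^{1/2}$. By \cite[Thm.\,5.1\,\&\,Rem.\,5.6]{CRS}, the following is an orbifold datum $\A$ in $\B$; see also \cite[Sec.\,4]{HPRW}.
\begin{enumerate}
\item[(i)] $A=\bigoplus_gA_g$ with $A_g=m_g^*m_g$. On $A_g$ the product is $m_g^*\,\tev\,m_g$, the unit is $\tcoev$, the coproduct is $d_g^{-1}\,m_g^*\,\coev\,m_g$ and the counit is $d_g\,\ev$. The map $\tev$ makes $m_g$ a right and $m_g^*$ a left $A$-module, on which only $A_g$ acts non-trivially.
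\item[(ii)] $T=\bigoplus_{g,h}T_{g,h}$ with $T_{g,h}=m_{gh}^*m_gm_h$. The actions $0,1,2$ are those on the three factors. For action $1$, the algebra first passes under $m_h$.
\item[(iii)] The components of $\iota\circ\alpha\circ\pi$ are
\[
T_{g,hk}T_{h,k}\xrightarrow{\ \tev_{m_{hk}}\ }m_{ghk}^*m_gm_hm_k
\xrightarrow{\ \coev_{m_{gh}}\ }m_{ghk}^*m_{gh}\,T_{g,h}\,m_k
\xrightarrow{\ c_{m_k,T_{g,h}}^{-1}\ }T_{gh,k}T_{g,h}.
\]
The map $\overline\alpha$ is similar and does not enter the definition of $\B_\A$.
\item[(iv)] $\psi=d_g^{-1/2}$ on $A_g$, and $\phi=1/|G|$.
\end{enumerate}

\section{The equivalence}\label{sec:equiv}

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and $\hB$ an additive idempotent-complete $G$-crossed ribbon category. Assume that
\begin{itemize}
\item the scalar $|G|$ is invertible, and
\item each $\B_g$ contains an object $m_g$ whose dimension is the square of an invertible scalar.
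\end{itemize}
Let $\A$ be the orbifold datum in $\B=\B_e$ from Section~\ref{sec:datum}. Then the functor $E\colon\hB^G\to\B_\A$ defined by \eqref{eq:beta} and \eqref{eq:E} below is a ribbon equivalence.
\end{theorem}

Let $\B_\A^\circ$ be the category obtained by dropping (T6) and (T7) from Definition~\ref{def:lines}. It contains $\B_\A$ as a full subcategory. The proof has five steps:
\begin{enumerate}
\item We identify equivariant structures with half-braidings.
\item We rescale the crossings so that $\psi$ disappears from the axioms.
\item We translate bimodules into functors.
\item We read off an equivalence $E\colon\hB^G\to\B_\A^\circ$.
\item We show that $E$ takes values in $\B_\A$ and is a ribbon functor.
\end{enumerate}

\subsection{Equivariant objects as half-braidings}

Let $\Z$ be the category of pairs $(U,\beta)$, where $U\in\hB$ and $\beta_X\colon UX\to XU$ is an isomorphism, natural in $X\in\hB$, such that
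\begin{equation}\label{eq:half}
\beta_{XY}=(X\beta_Y)\circ(\beta_XY)\qquad\text{and}\qquad\beta_V=c_{U,V}\quad\text{for all }V\in\B .
\end{equation}
It is a full monoidal subcategory of the Drinfeld centre of $\hB$. The braiding of $(U,\beta)$ with $(U',\beta')$ is $\beta_{U'}$.

\begin{lemma}\label{lem:Z}
An isomorphism of braided monoidal categories $\hB^G\to\Z$ is given by $(U,\eta)\mapsto(U,\beta)$, where
\begin{equation}\label{eq:beta}
\beta_Y=(Y\eta_h)\circ c_{U,Y}\qquad\text{for }Y\in\B_h .
\end{equation}
\end{lemma}

\begin{proof}
Let $(U,\beta)\in\Z$ and fix $h$. The isomorphisms $\delta_Y=\beta_Y\circ c_{U,Y}^{-1}$ are natural in $Y\in\B_h$, and $\delta_{VY}=V\delta_Y$ by \eqref{eq:hex2} and \eqref{eq:half}. Put $n=m_{h^{-1}}$, so that $n^*\in\B_h$, and define
\[
\eta_h=d_{h^{-1}}^{-1}\;(\tev_n\,U)\circ(n\,\delta_{n^*})\circ\big(\coev_n\,\varphi(h)(U)\big).
\]
Since $Yn\in\B$ we have $Yn\,\delta_{n^*}=\delta_{Ynn^*}$, and naturality of $\delta$ gives $Y\eta_h=\delta_Y$. The same construction applied to $\delta^{-1}$ gives an inverse of $\eta_h$. Here we use that $n^*\otimes-$ is faithful, because $\one$ is a retract of $nn^*$. Thus $\beta$ has the form \eqref{eq:beta} for a unique family of isomorphisms $\eta_h$.

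Now let $\beta$ be defined by \eqref{eq:beta} from any family of isomorphisms. For $Y\in\B_h$ and $Z\in\B_k$, naturality of $c$ and \eqref{eq:hex2} give
\[
(Y\beta_Z)\circ(\beta_YZ)=\Big(YZ\,\big(\eta_k\circ\varphi(k)(\eta_h)\circ\gamma_{k,h}^{-1}\big)\Big)\circ c_{U,YZ}.
\]
By the faithfulness just noted, the first equation in \eqref{eq:half} is equivalent to \eqref{eq:cocycle}. The latter forces $\eta_e=\id$, which is the second equation. In the same way, a map $U\to U'$ commutes with the half-braidings if and only if it is equivariant. The tensor products agree by \eqref{eq:hex1}, and the braidings agree by definition.
\end{proof}

From now on we identify $\hB^G$ with $\Z$. The $G$-action will not appear again.

\subsection{Rescaling the crossings}

For an $A$-$A$-bimodule $M$ with maps $\tau_i,\btau_i$ as in Definition~\ref{def:lines}, set
\[
\sigma_i=\psi_l^2\psi_r^{-1}\circ\tau_i\circ\psi_r,\qquad
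\bsig_i=\psi_r\circ\btau_i\circ\psi_r,\qquad
a=(\psi_0')^2\circ\alpha ,
\]
where $\psi_l$ and $\psi_r$ act on $M$. A bimodule map commutes with the $\tau_i$ if and only if it commutes with the $\sigma_i$. We write $f^\sharp$ for the mate \eqref{eq:mates} formed with the duality morphisms \eqref{eq:dualAA}.

\begin{lemma}\label{lem:rescale}
\begin{enumerate}
\item \textup{(T1)--(T5)} hold if and only if $\bsig_i=\sigma_i^{-1}$ and
\begin{equation}\label{eq:sigma}
\sigma_1'\circ\sigma_1\circ a=a\circ\sigma_1,\qquad
\sigma_2'\circ\sigma_1\circ a=a\circ\sigma_1'\circ\sigma_2,\qquad
\sigma_2\circ a=a\circ\sigma_2'\circ\sigma_2 .
\end{equation}
\item $\sigma_i^{M\otimes N}=\sigma_i^M\circ\sigma_i^N$ and $\sigma_i^A=\id$.
\item $\sigma_i^{M^*}=\bsig_i^{\,\sharp}$ and $\bsig_i^{M^*}=\sigma_i^\sharp$. Hence \textup{(T6), (T7)} say that these two maps are mutually inverse.
\item $c^\A_{M,N}=\phi\cdot\tr_T(\psi_0^{-1}\circ\Xi\circ\psi_0^{-1}\psi_1^2\psi_2^2)$, where $\Xi=\bsig_2^M\circ\bsig_1^N\circ\sigma_2^M\circ\sigma_1^N$.
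\end{enumerate}
\end{lemma}

\begin{proof}
All four parts follow by collecting powers of $\psi$.

Part 1: The identities (T4), (T5) are $\bsig_i\circ\sigma_i=\id$ and $\sigma_i\circ\bsig_i=\id$. Compose (T1)--(T3) on the left with $(\psi_0')^2\psi_l^2$, and note that $\psi_0'\circ\tau_i'=\tau_i'\circ\psi_l$. This gives \eqref{eq:sigma} with $\psi_l^2\circ\tau_i$ in place of $\sigma_i$. Conjugating by the automorphism $\psi_r$ of $M$ gives \eqref{eq:sigma} itself.

Part 2: In $\sigma_i^M\circ\sigma_i^N$ the insertions $(\psi_r^M)^{-1}$, $\psi_r^M$ and $(\psi_l^N)^2$ act on the intermediate copy of $T$ as $\psi_i^{-1}$, $\psi_0$ and $\psi_i^2$. Their product is $\psi_0\psi_i$, and the remaining insertions are those defining $\sigma_i^{M\otimes N}$. For the unit, $\sigma_i^A=\psi_i(\psi_0\psi_i)^{-1}\psi_0=\id$.

Part 3: Write $p_l,p_r$ for $\psi_l,\psi_r$ acting on $M\otimes_0T$, and $q_l,q_r$ for the same maps on $T\otimes_iM$. Then $\sigma_i=p_rq_l^2q_r^{-1}\tau_i$ and $\bsig_i=p_rq_r\btau_i$. By \eqref{eq:dualAA} we have $f^\sharp=(p_lp_r^{-1}q_l^{-1}q_rf)^\vee$, and taking mates exchanges $l$ and $r$. Thus $\bsig_i^{\,\sharp}=p_rq_l^2q_r^{-1}\btau_i^{\,\vee}$ and $\sigma_i^\sharp=p_rq_r\tau_i^\vee$.

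Part 4: Substitute $\tau_i=\psi_l^{-2}\psi_r\circ\sigma_i\circ\psi_r^{-1}$ and $\btau_i=\psi_r^{-1}\circ\bsig_i\circ\psi_r^{-1}$ into \eqref{eq:braid}. Each $\psi_0$ cancels an adjacent $\psi_r^{-1}$, and the first and last $\psi_r^{-1}$ equal $\psi_0^{-1}$. In the middle, $N$ and $M$ each carry $\psi_l^{-2}\psi_r\cdot\omega^2\cdot\psi_r^{-1}=\psi_r^2$. These act on the incoming $T$ as $\psi_1^2$ and $\psi_2^2$.
\end{proof}

\subsection{Bimodules as functors}

Put $m=\bigoplus_gm_g$. For $X=\bigoplus_gX_g\in\hB$, let $LX=\bigoplus_gm_g^*X_g$. This is a left $A$-module in $\B$, and
\[
A=Lm,\qquad T=L(mm),\qquad L(XV)=(LX)V.
\]
By (i), the idempotent defining $m_g\otimes_Am_h^*$ is $\delta_{g,h}\,d_g^{-1}\,\coev\circ\tev$. Hence
\begin{equation}\label{eq:morita}
m_g\otimes_Am_h^*=\delta_{g,h}\,\one,\qquad\text{with}\quad\pi=\tev,\quad\iota=d_g^{-1}\,\coev\quad\text{for }g=h .
\end{equation}
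It follows that $m\otimes_ALX=X$. Conversely, if $K$ is a left $A$-module in $\B$, then $m_g\otimes_AK\in\B_g$, so that $L(m\otimes_AK)=A\otimes_AK=K$. Thus $L$ is an equivalence from $\hB$ to left $A$-modules in $\B$.

An $A$-$A^{\otimes n}$-bimodule $P$ in $\B$ now defines a functor $F_P\colon\hB^{\times n}\to\hB$ by
\[
F_P(X_1,\dots,X_n)=m\otimes_AP\otimes_{A^{\otimes n}}(LX_1\cdots LX_n).
\]
Passing $V$ under $LX_{j+1}\cdots LX_n$ gives natural isomorphisms
\[
\ell_j\colon F_P(\dots,X_jV,\dots)\to F_P(\dots,X_j,\dots)\,V .
\]
We call a natural transformation $F_P\to F_Q$ \emph{linear} if it commutes with all $\ell_j$. By associativity of the relative tensor product, $F_{P\otimes_jQ}$ is the functor obtained by substituting $F_Q$ into the $j$-th argument of $F_P$. By naturality of the braiding, its maps $\ell$ are the composites of those of $F_Q$ and $F_P$. The next lemma is a version of the Eilenberg--Watts theorem.

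\begin{lemma}\label{lem:EW}
The assignment $f\mapsto F_f$ is a bijection from bimodule maps $P\to Q$ to linear natural transformations $F_P\to F_Q$. Its inverse is $\xi\mapsto L(\xi_{m,\dots,m})$.
\end{lemma}

\begin{proof}
Clearly $F_f$ is linear and its value at $(m,\dots,m)$ gives back $f$. Conversely, use $L$ to regard a linear $\xi$ as a family of maps
\[
P\otimes_{A^{\otimes n}}(K_1\cdots K_n)\to Q\otimes_{A^{\otimes n}}(K_1\cdots K_n),
\]
natural in left $A$-modules $K_j$. Let $f\colon P\to Q$ be its value at $K_j=A$, which is a map of left modules. On free modules $K_j=AV_j$, the maps $\ell_j$ identify the source with $PV_1\cdots V_n$, and linearity says that $\xi=f\otimes\id$. Naturality with respect to the action maps $AK_j\to K_j$ then gives
\[
\xi\circ\pi=\pi\circ(f\otimes\id)\qquad\text{on }PK_1\cdots K_n .
\]
For $K_j=A$ the map $\pi$ is the right action, so $f$ is a bimodule map. For general $K_j$ it follows that $\xi=F_f$, since $\pi$ is an epimorphism.
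\end{proof}

As in \cite[Sec.\,5.1]{HPRW}, an object $U\in\hB$ gives an $A$-$A$-bimodule
\[
J(U)=L(Um)=\bigoplus_{g,h}m_g^*\,U_{gh^{-1}}\,m_h .
\]
By \eqref{eq:morita} we have $F_{J(U)}=U\otimes-$, with $\ell_1=\id$. The identifications $J(U)\otimes_AJ(U')=J(UU')$ and $J(\one)=A$ correspond under Lemma~\ref{lem:EW} to identity transformations, so $J$ is a monoidal functor.

\begin{lemma}\label{lem:T}
There is a natural isomorphism $F_T(X,Y)\cong XY$ under which $\ell_1=X\,c_{Y,V}^{-1}$, $\ell_2=\id$, and $F_a$ is the identity of $XYZ$.
\end{lemma}

\begin{proof}
For $X\in\B_g$ and $Y\in\B_h$ consider
\[
T_{g,h}\,(m_g^*X)(m_h^*Y)\xrightarrow{\ c_{m_h,LX}\ }m_{gh}^*\,(m_gm_g^*X)(m_hm_h^*Y)\xrightarrow{\ \tev,\ \tev\ }L(XY).
\]
The first arrow carries the idempotent for $\otimes_{A^{\otimes2}}$ to the product of the idempotents for $m_g\otimes_Am_g^*$ and $m_h\otimes_Am_h^*$. By \eqref{eq:morita}, the composite induces an isomorphism $\lambda_{X,Y}\colon LF_T(X,Y)\to L(XY)$, which clearly turns $\ell_2$ into the identity. In $\lambda_{XV,Y}$ the object $V$ passes under $m_h$. Sliding $V$ across the cap $\tev_{m_h}$, it passes under $m_h^*$ instead. So of $\ell_1$, which passes $V$ under $m_h^*Y$, only $c_{Y,V}^{-1}$ remains.

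On both $X(YZ)$ and $(XY)Z$, the maps $\ell_1,\ell_2,\ell_3$ are now $Xc_{YZ,V}^{-1}$, $XYc_{Z,V}^{-1}$ and $\id$. Hence the identity of $XYZ$ is linear, and by Lemma~\ref{lem:EW} it suffices to compare it with $F_a$ at $X=Y=Z=m$. As $\lambda_{m,m}=\id_T$, we must show that $\lambda_{mm,m}\circ a=\lambda_{m,mm}$. Here
\[
\lambda_{m,mm}\circ\pi=\tev_{m_{hk}}\ \text{ on }T_{g,hk}T_{h,k},\qquad
\lambda_{mm,m}\circ\pi=\tev_{m_{gh}}\circ c_{m_k,T_{g,h}}\ \text{ on }T_{gh,k}T_{g,h}.
\]
Composing (iii) with the second map cancels the crossing and closes a loop of value $d_{gh}$. This factor is removed by $(\psi_0')^2$, and what is left is the first map.
\end{proof}

\subsection{The functor \texorpdfstring{\boldmath $E$}{E}}

By Lemmas~\ref{lem:rescale}\,(1), \ref{lem:EW} and \ref{lem:T}, an object of $\B_\A^\circ$ is the same as a bimodule $M$, with functor $F=F_M$, together with linear natural isomorphisms $s_i=F_{\sigma_i}$,
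\[
s_1(X,Y)\colon F(XY)\to F(X)\,Y,\qquad s_2(X,Y)\colon F(XY)\to X\,F(Y),
\]
which satisfy \eqref{eq:sigma} with $a$ deleted:
\begin{align}
\big(s_1(X,Y)\,Z\big)\circ s_1(XY,Z)&=s_1(X,YZ),\tag{S1}\\
\big(s_2(X,Y)\,Z\big)\circ s_1(XY,Z)&=\big(X\,s_1(Y,Z)\big)\circ s_2(X,YZ),\tag{S2}\\
s_2(XY,Z)&=\big(X\,s_2(Y,Z)\big)\circ s_2(X,YZ).\tag{S3}
\end{align}
Morphisms are linear natural transformations that commute with $s_1$ and $s_2$. We define
\begin{equation}\label{eq:E}
E(U,\beta)=\big(J(U),\ s_1=\id,\ s_2(X,Y)=\beta_X\,Y\big),\qquad E(f)=J(f).
\end{equation}

\begin{proposition}\label{prop:equiv}
$E$ is a well-defined equivalence $\hB^G\to\B_\A^\circ$.
\end{proposition}

\begin{proof}
\emph{Well-defined:} We determine all objects of $\B_\A^\circ$ with $M=J(U)$ and $s_1=\id$. This $s_1$ is linear and satisfies (S1). Condition (S2) says that $s_2(X,Y)=\beta_XY$, where $\beta_X=s_2(X,\one)$. Condition (S3) is then the first equation in \eqref{eq:half}. Such an $s_2$ commutes with $\ell_2=\id$, and it commutes with $\ell_1$ if and only if
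\[
(X\,c_{UY,V}^{-1})\circ(\beta_{XV}\,Y)=(\beta_X\,YV)\circ(UX\,c_{Y,V}^{-1}).
\]
Expanding $c_{UY,V}$ and $\beta_{XV}$ by the hexagon identities reduces this to $\beta_V=c_{U,V}$. So the objects in question are exactly the $E(U,\beta)$ with $(U,\beta)\in\Z$.

\emph{Fully faithful:} A natural transformation $\xi_Y\colon UY\to U'Y$ commutes with $s_1=\id$ if and only if $\xi_Y=fY$ for $f=\xi_\one$. In that case it is linear, and it commutes with $s_2$ if and only if $f$ commutes with the half-braidings.

\emph{Essentially surjective:} Given $(M,s_1,s_2)$, put $U=F(\one)$ and $\xi_Y=s_1(\one,Y)\colon F(Y)\to UY$. This is a linear isomorphism, so it comes from a bimodule isomorphism $M\to J(U)$. For $X=\one$, (S1) reads $(\xi_YZ)\circ s_1(Y,Z)=\xi_{YZ}$. Transporting $s_1,s_2$ along $\xi$ therefore gives an object with $M=J(U)$ and $s_1=\id$, and we have seen that this is of the form $E(U,\beta)$.
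\end{proof}

\subsection{Duals and braiding}

\begin{lemma}\label{lem:pivotal}
$E$ takes values in $\B_\A$ and is a pivotal monoidal functor.
\end{lemma}

\begin{proof}
We have $J(U)^*=\bigoplus_{g,h}m_h^*\,(U_{gh^{-1}})^*\,m_g=J(U^*)$ as bimodules. Consider the summand $m_g^*\,U_{gh^{-1}}\,m_h$ of $J(U)$ and its dual. By \eqref{eq:dualA}, \eqref{eq:morita} and $\varepsilon|_{A_g}=d_g\,\ev$,
\[
\coev^A=d_h\,J(\coev_U),\quad \tcoev^A=d_g\,J(\tcoev_U),\quad
\ev^A=d_h^{-1}J(\ev_U),\quad \tev^A=d_g^{-1}J(\tev_U)
\]
on this summand, and $\kappa=d_h^{1/2}d_g^{-1/2}$. So in \eqref{eq:dualAA} both coevaluations carry the factor $d_g^{1/2}d_h^{1/2}$ and both evaluations carry its inverse. Identify $J(U^*)$ with $J(U)^*$ by this factor on each summand. Then the four duality morphisms \eqref{eq:dualAA} of $J(U)$ are the images under $J$ of those of $U$.

Now let $M=E(U,\beta)$. We can compute $\bsig_i^{\,\sharp}$ and $\sigma_i^\sharp$ as natural transformations, using the duality morphisms of $U$. For $i=1$ both are identities, by the zigzag relations. For $i=2$ they are
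\[
(\ev_U\,XU^*)\circ(U^*\beta_X^{-1}U^*)\circ(U^*X\,\coev_U)
\quad\text{and}\quad
(U^*X\,\tev_U)\circ(U^*\beta_XU^*)\circ(\tcoev_U\,XU^*),
\]
tensored with $Y$. Let $(U^*,\beta^*)$ be the dual of $(U,\beta)$ in $\hB^G$. As $\ev_U$ and $\tev_U$ commute with half-braidings, the first map is $\beta_X^*$ and the second is $(\beta_X^*)^{-1}$. By Lemma~\ref{lem:rescale}\,(3), the object $M$ satisfies (T6), (T7), and its dual is $E(U^*,\beta^*)$.

Finally, by Lemma~\ref{lem:rescale}\,(2), the object $E(U,\beta)\otimes E(U',\beta')$ has $s_1=\id$ and $s_2=(\beta_XU'Y)\circ(U\beta'_XY)$, while the unit has $s_1=s_2=\id$. These are the crossings that $E$ assigns to the tensor product and the unit of $\Z$. So the monoidal structure of $J$ is also one for $E$.
\end{proof}

\begin{lemma}\label{lem:braided}
$E$ preserves the braiding.
\end{lemma}

\begin{proof}
Let $M=E(U,\beta)$ and $N=E(U',\beta')$. Since $s_1=\id$, the map $\Xi$ of Lemma~\ref{lem:rescale}\,(4) corresponds to
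\[
UU'XY\xrightarrow{\ \beta_{U'X}\,Y\ }U'XUY\xrightarrow{\ U'\beta_X^{-1}\,Y\ }U'UXY .
\]
By \eqref{eq:half} this is $\beta_{U'}XY$. Hence $\Xi=J(\beta_{U'})\otimes_0\id_T$, and
\[
c^\A_{M,N}=J(\beta_{U'})\circ\phi\cdot\tr_T(\id\otimes_0\psi_0^{-2}\psi_1^2\psi_2^2).
\]
On a summand of $J(UU')$ ending in $m_k$, only the $T_{g,h}$ with $gh=k$ contribute to the trace. By \eqref{eq:morita}, closing up $T_{g,h}$ gives $d_gd_h/d_k$ times the identity, while $\psi_0^{-2}\psi_1^2\psi_2^2=d_k/(d_gd_h)$. There are $|G|$ such pairs and $\phi=1/|G|$. Thus $c^\A_{M,N}=J(\beta_{U'})$.
\end{proof}

By Proposition~\ref{prop:equiv}, $E$ is an equivalence onto $\B_\A^\circ$. By Lemma~\ref{lem:pivotal} its values lie in the full subcategory $\B_\A$, so $E\colon\hB^G\to\B_\A$ is an equivalence. It is pivotal and braided by Lemmas~\ref{lem:pivotal} and~\ref{lem:braided}, and hence ribbon. This proves Theorem~\ref{thm:main}.\hfill$\square$

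\begin{remark}
The proof also gives a quasi-inverse of $E$. It sends $M$ to $F_M(\one)=m\otimes_AM\otimes_Am_e^*$, with half-braiding $s_2(X,\one)\circ s_1(\one,X)^{-1}$. It shows in addition that $\B_\A^\circ=\B_\A$: for this orbifold datum, (T6) and (T7) follow from (T1)--(T5).
\end{remark}

\end{document}
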